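\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{{\mathcal X}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\am}{\alpha_{\min}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[First passage times of multivariate perpetuities]{First passage times of multivariate perpetuity sequences and the curvature of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_u$ be the time at which the perpetuity sequence
$$Y_n=B_1+A_1B_2+\cdots+(A_1\cdots A_{n-1})B_n\in\R^d,\qquad d\ge2,$$
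leaves the dilate $uD$ of a convex set $D$. The coefficients may have any signs, and their law has a bounded, compactly supported density which is positive near the identity. We find the exponential rate of $\P[\tau_u=n]$ for early and late passages alike. For late passages it depends on the shape of $D$. Half-spaces and polytopes share one rate function, uniformly convex bodies share another, and every convex body lies between the two. The speed $\log u/n$ has two critical values. Above the first one we obtain exact asymptotics for every $D$, including a local limit theorem. Below the second one the Euclidean norm and the maximum norm have different rates, whose ratio can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multivariate perpetuities and their passage times}
Let $(A_n,B_n)$ be independent copies of a pair $(A,B)$ with law $\mu$, where $A$ is an invertible $d\times d$ matrix and $B\in\R^d$. Put $\Pi_0=I$, $Y_0=0$ and
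$$\Pi_n=A_1\cdots A_n,\qquad Y_n=B_1+\Pi_1B_2+\cdots+\Pi_{n-1}B_n .$$
When the products contract, $Y_n$ converges to the solution of $Y\stackrel d=AY+B$. This equation underlies GARCH models, autoregressions with random coefficients and ruin problems with investments; see \cite{BDM}. For a closed convex neighbourhood $D$ of the origin let
$$\tau_u=\inf\{n:\ Y_n\notin uD\}.$$
If $D$ is the unit ball of a norm, this is the first time the norm of $Y_n$ exceeds $u$. If $D$ is a half-space, it is a ruin time.

By the theorems of Kesten \cite{Kesten} and Goldie \cite{Go} and their extensions \cite{AM,GL}, the tail of $Y$ decays like $u^{-\alpha_0}$. The choice of a norm affects only the constant. The time needed to reach the level $u$ is less well understood. For $d=1$, Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ} showed that it is typically close to $\log u/\rho_0$, proved a central limit theorem, and computed the probability of an early passage. Buraczewski, Damek and Zienkiewicz \cite{BDZ} then found the asymptotics of $\P[\tau_u=\lfloor\log u/\rho\rfloor]$ for a range of speeds $\rho$ extending below $\rho_0$. In that range the answer is the same as for a random walk \cite{Lalley,BM}. Both papers also give examples in which a late passage is far more likely than for a random walk.

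In higher dimensions, Mentemeier and Xiao \cite{MX} obtained the law of large numbers, the central limit theorem and the asymptotics of early passages, for nonnegative matrices and vectors. They leave open the multivariate theory of late passages and the case of signed vectors. We know of no description of late passages for $d\ge2$, even on the logarithmic scale.

Here we give such a description for regular laws with signed coefficients. It contains an effect which has no counterpart on the line: the rate of a late passage depends on the curvature of $\partial D$.

\subsection{Main results}
Throughout the paper $d\ge2$ and
\begin{align}
\label{H1}&\text{$\mu$ has a bounded density and compact support in $GL_d(\R)\times\R^d$;}\\
\label{H2}&\text{this density is bounded away from zero near $(I,0)$;}\\
\label{H3}&\lim_{n\to\infty}n^{-1}\E\log\|\Pi_n\|<0.
\end{align}
The set $D$ is either a half-space $\{z:\<y,z\>\le1\}$ with $|y|=1$, or a convex body with $0$ in its interior. We call $D$ \emph{flat} if $\partial D$ contains a nonempty relatively open subset of a hyperplane. We call a body $D$ \emph{round} if for some $c>0$
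\begin{equation}\label{round}
1-\<\nu,z\>\ge c|z-p|^2
\end{equation}
whenever $z\in D$, $p\in\partial D$, and $\nu$ is an outer normal at $p$ with $\<\nu,p\>=1$. Half-spaces and polytopes are flat. Ellipsoids, and all bodies with a $C^2$ boundary of positive curvature, are round.

For $s\ge0$ let $\lambda(s)=\lim_n(\E\|\Pi_n\|^s)^{1/n}$ and $\Lambda=\log\lambda$. The function $\Lambda$ is analytic and strictly convex. It has a minimum at a point $\am>0$ and a zero $\alpha_0>\am$. Put $\rho_\infty=\sup\Lambda'$. A star denotes the Legendre transform.

We need two more generating functions. Define $S_n=(S_n^1,\dots,S_n^d)$ by
$$S_n^1+\cdots+S_n^j=\log|\Pi_n^\T e_1\wedge\cdots\wedge\Pi_n^\T e_j|,$$
and let $\zeta=\inf\{n:\<e_1,Y_n\>>1\}$. For $\beta\in\R^d$ the limits
$$\Psi(\beta)=\lim_{n\to\infty}\frac1n\log\E\, e^{\<\beta,S_n\>},\qquad
\Gamma(\beta)=\lim_{n\to\infty}\frac1n\log\E\big[e^{\<\beta,S_n\>};\,\zeta=n\big]$$
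exist. Put $r=e^{\Gamma(0)}$. We will see that $r\ge\lambda(\am)$, so that the equation $\lambda(\alpha_*)=r$ has a unique solution $\alpha_*\ge\am$. Let $\rho_*=\Lambda'(\alpha_*)$. The two rate functions are
$$I_\flat(\rho)=\sup_{s\ge\alpha_*}\{s\rho-\Lambda(s)\}=
\begin{cases}\Lambda^*(\rho),&\rho\ge\rho_*,\\ \alpha_*\rho-\log r,&0\le\rho\le\rho_*,\end{cases}$$
and
$$I_\circ(\rho)=\inf\big\{t\Psi^*(v)+(1-t)\Gamma^*(w)\big\}.$$
Here $0\cdot\infty=0$, and the infimum is over $t\in[0,1]$ and $v,w\in\R^d$ such that
\begin{equation}\label{constr}
tv_1=\rho,\qquad v_1\ge\cdots\ge v_d,\qquad tv_j+(1-t)w_j\le\rho+\tfrac12(1-t)w_1\ \text{ for all }j.
\end{equation}

\begin{thm}\label{main}
Let $0\le\rho<\rho_\infty$, and let $u\ge1$ depend on $n$ in such a way that $\log u/n\to\rho$. Then for every $D$
$$-I_\circ(\rho)\le\liminf_{n\to\infty}\frac1n\log\P[\tau_u=n]\le\limsup_{n\to\infty}\frac1n\log\P[\tau_u=n]\le-I_\flat(\rho).$$
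Moreover,
$$\lim_{n\to\infty}\frac1n\log\P[\tau_u=n]=
\begin{cases}-I_\flat(\rho)&\text{if $D$ is flat},\\-I_\circ(\rho)&\text{if $D$ is round}.\end{cases}$$
\end{thm}

The second theorem locates the speed at which the two rates separate. Write $v(s)=\nabla\Psi(se_1)$; its coordinates are strictly decreasing. Let $W$ be the compact set on which $\Gamma^*$ attains its minimum $-\log r$, and put
$$\chi=\min_{w\in W}\ \max_{2\le j\le d}\ \frac{(w_j-w_1/2)^+}{v_1(\alpha_*)-v_j(\alpha_*)},\qquad \rho_{**}=\frac{\chi}{1+\chi}\,\rho_* .$$

\begin{thm}\label{phases}
We have $\lambda(\am)\le r\le\lambda(\min\{1,\am\})<1$. On $[0,\rho_\infty)$ the function $I_\circ$ is convex, $I_\flat\le I_\circ\le\Lambda^*$, and
$$I_\circ(\rho)=\Lambda^*(\rho)\iff\rho\ge\rho_*,\qquad I_\circ(\rho)=I_\flat(\rho)\iff\rho\ge\rho_{**}.$$
\end{thm}

Above $\rho_*$ we can go beyond the logarithmic scale.

\begin{thm}\label{sharp}
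Let $\alpha>\alpha_*$ and $\rho=\Lambda'(\alpha)$. For every $D$ there is a constant $c_D(\alpha)>0$ such that, if $n\to\infty$ and $(\log u-n\rho)/\sqrt n\to z\in\R$, then
$$\P[\tau_u=n]\sim c_D(\alpha)\,e^{-z^2/(2\Lambda''(\alpha))}\,\frac{\lambda(\alpha)^nu^{-\alpha}}{\sqrt n}.$$
\end{thm}

Finally, both transitions occur in every dimension.

\begin{thm}\label{example}
For every $d\ge2$ and $K>1$ there is a law $\mu$ satisfying \eqref{H1}--\eqref{H3} for which $0<\rho_{**}<\rho_*$ and $I_\circ(0)>K I_\flat(0)$.
\end{thm}

\subsection{Some comments}
The formulas describe a path with two stages. During a fraction $t$ of the time the products grow to size $u$. For the remaining time $Y_k$ creeps towards the boundary without crossing it. If $y$ is the normal at the exit point, the distance from $Y_k$ to the supporting hyperplane is then of order $|\Pi_k^\T y|$, while the steps of $Y_k$ have length of order $\|\Pi_k\|$. Such steps fit inside a round body only if $\|\Pi_k\|^2\le Cu|\Pi_k^\T y|$. This is the last condition in \eqref{constr}. It matters because the cheapest way to postpone the crossing may be to keep $y$ in a repelling direction of the products.

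\begin{itemize}
\item For $\rho>0$, Theorem \ref{main} reads $\P[\tau_u=\lfloor\log u/\rho\rfloor]=u^{-I(\rho)/\rho+o(1)}$, with $I=I_\flat$ or $I=I_\circ$. The case $\rho=0$ includes a fixed level $u$. Thus even the tail exponent of the exit time from a fixed ball depends on the norm.
\item The asymptotics in \cite{BDZ} is proved when $\am\le1$ or $\Lambda(1)<\Lambda(\alpha)$. For $\alpha>\am$, either condition implies $\alpha>\alpha_*$, so Theorem \ref{sharp} gives the same formula in $\R^d$. By Theorem \ref{phases} the formula fails for every $D$ when $\rho<\rho_*$. Since $r<1$, the value $\alpha=\alpha_0$ is always allowed, and it gives a local limit theorem around the typical time.
\item Hypotheses \eqref{H1} and \eqref{H2} are restrictive. They are used to steer the process at a bounded cost per step. In particular, they exclude the nonnegative matrices of \cite{MX}.
\item For $\rho\le\rho_*$ we prove only logarithmic asymptotics. For $\rho<\rho_{**}$ and a body which is neither flat nor round, we prove only the two bounds.
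\end{itemize}

Several ingredients come from earlier work. Paths with two stages appear in the examples of \cite{BCDZ,BDZ}, and affine pieces of rate functions are known for asymptotically homogeneous Markov chains \cite{BK}. The chain of Section \ref{sec2} is the dual random walk of Guivarc'h and Le Page \cite{GL}, enriched with a frame. Its large deviations are obtained by the usual concatenation method \cite{DZ,NN}; for singular values of matrix products see Sert \cite{Sert}. The symmetry used in Lemma \ref{psi} is the functional equation of spherical functions. Convex sets are compared with half-spaces through a change of variables of Blaschke--Petkantschin type.

\section{Large deviations for the matrix walk and the reserve}\label{sec2}

In this section we study $\Psi$ and $\Gamma$ and prove Theorem \ref{phases}. The letters $c,C$ denote positive constants which may change from line to line.

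Fix $x=(R,u)$ in $\X=SO(d)\times[0,\infty)$. There is a unique factorization
$$\Pi_n^\T R=R_nT_n,$$
where $R_n\in SO(d)$ and $T_n$ is upper triangular with its first $d-1$ diagonal entries positive. We have $T_n=T^{(n)}\cdots T^{(1)}$, where $A_n^\T R_{n-1}=R_nT^{(n)}$. Put
$$S_n^j=\log|(T_n)_{jj}|,\quad\theta_n=R_ne_1,\quad Z_n=\<\theta_0,Y_n\>,\quad U_n=(u-Z_n)e^{-S_n^1},$$
and $\zeta=\inf\{n:U_n<0\}$. We call $U_n$ the \emph{reserve}. The time $\zeta$ is the passage time of $Z_n$ over $u$. For $x_0=(I,1)$ we recover $S_n$ and $\zeta$ of the introduction. We have
\begin{equation}\label{rec}
U_n=\frac{U_{n-1}-\<\theta_{n-1},B_n\>}{|A_n^\T\theta_{n-1}|},\qquad
u-Z_n=(u-Z_{n-1})\Big(1-\frac{\<\theta_{n-1},B_n\>}{U_{n-1}}\Big).
\end{equation}
So $X_n=(R_n,U_n)$ is a Markov chain, which we regard as killed at time $\zeta$. We write $\P_x$, or $\P_R$ when $u$ plays no role. The increments of $S_n$ are bounded, $S_n^j\le\log\|\Pi_n\|$, and $U_k\le C^{n-k}$ for $k<n$ on $\{\zeta=n\}$. Expanding the product of triangular matrices gives
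\begin{equation}\label{lpp}
\|\Pi_k\|=\|T_k\|\le Ck^d\max_{j_1\ge\cdots\ge j_k}\exp\sum_{l=1}^k\big(S_l^{j_l}-S_{l-1}^{j_l}\big).
\end{equation}
For a fixed sequence $(j_l)$, the last sum consists of at most $d$ increments of coordinates of $S$ over time intervals.

Let $\X_1=SO(d)\times[1,2]$. Densities on $\X$ are taken with respect to $dx=dR\,du$.

\begin{lem}\label{steer}
\emph{(a)} Under any $\P_x$ the density of $X_1$ is at most $C$.

Let now $H\ge1$, $u\le e^H$ and $\ell\ge CH$.

\emph{(b)} The measure $\P_x[\zeta>\ell,\,X_\ell\in\cdot\,]$ has density at least $e^{-C\ell}$ on $SO(d)\times[0,e^H]$.

\emph{(c)} If $u\ge1$, then with probability at least $e^{-C\ell}$ we have $U_k\ge1$ and $Z_k\ge Z_{k-1}$ for $1\le k\le\ell$, $X_\ell\in\X_1$, and $u-Z_\ell\le ue^{-c\ell}$.
\end{lem}

\begin{proof}
In the coordinates $(R_1,T^{(1)})$, Lebesgue measure on matrices is $dR_1\,dT^{(1)}$ times a positive continuous function of $T^{(1)}$. Given $A_1$, the reserve $U_1$ is an affine function of $\<\theta_0,B_1\>$ with slope bounded away from zero. Hence (a) follows from \eqref{H1}.

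Measure distances in $\X$ using $\log(1+u)$ in place of $u$. By \eqref{H2}, the joint density of $(R_1,T^{(1)},B_1)$ is bounded below near $(R,I,0)$. We can adjust $U_1$ through $\<\theta_0,B_1\>$ if $u\le1$, and through $T^{(1)}_{11}$ if $u\ge1$. Therefore $X_1$ has density at least $c/(1+u')$ at all points $(R',u')\in\X$ within distance $c$ of $x$. Join $x$ to the target point by $\ell$ hops of length at most $c/3$, and require $X_k$ to lie within $c/3$ of the $k$th point. This proves (b).

If $u\ge1$, the one-step bound survives the additional requirement $\<\theta_0,B_1\>\in[c',2c']$, for small $c'$. Use such steps to reach $\X_1$ by time $\ell/2$ without leaving $\{U\ge1\}$, and then stay in $\X_1$. By \eqref{rec}, each later step multiplies $u-Z_k$ by at most $1-c'/2$. This proves (c).
\end{proof}

From a state with $u\le c$ the chain is killed in one step with probability at least $c$. So in (b) it can also be killed at any prescribed time $\ell\ge CH$, with probability at least $e^{-C\ell}$. We write $\ell_0$ for an integer beyond which this is possible from $\X_1$. Comparing (a) with (b), we also see that for $u\le e^H$, $x'\in\X_1$, $n\ge2$ and $f\ge0$,
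\begin{equation}\label{harnack}
\E_x[f(S_n);\zeta=n]\le e^{CH}\,\E_{x'}\Big[\sup_{|z|\le CH}f(S_{n'}+z);\,\zeta=n'\Big],
\end{equation}
where $n'-n=O(H)$ depends only on $H$.

\begin{lem}\label{psi}
The function $\Psi$ is analytic and strictly convex, and $\E_Re^{\<\beta,S_n\>}\asymp e^{n\Psi(\beta)}$ uniformly in $R$ and $n$. For $s\ge0$ we have $\Psi(se_1)=\Lambda(s)$ and
$$\Lambda'(s)=v_1(s)>v_2(s)>\cdots>v_d(s).$$
\end{lem}

\begin{proof}
The operator $P_\beta\phi(R)=\E_R[e^{\<\beta,S_1\>}\phi(R_1)]$ acts on bounded Borel functions and is entire in $\beta$. For real $\beta$, the argument of Lemma \ref{steer} shows that one of its powers has a kernel bounded away from $0$ and $\infty$. Thus $P_\beta$ has a simple, isolated, strictly dominant eigenvalue $e^{\Psi(\beta)}$, with an eigenfunction bounded away from $0$ and $\infty$. Analyticity follows by perturbation theory. By \eqref{H2}, $\Psi(\beta)\ge c|\beta|-C$. A convex analytic function with this property is strictly convex, since otherwise it would be affine on a whole line. The identity $\Psi(se_1)=\Lambda(s)$ follows from $\|\Pi_n\|\le\sum_i|\Pi_n^\T e_i|$. By \eqref{H3}, $\Lambda(s)<0$ for small $s>0$.

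For $g\in GL_2(\R)$ and $a\in\R$, the substitution $\xi\mapsto g\xi/|g\xi|$ on the unit circle gives
$$\int|g\xi|^a\,d\xi=|\det g|^{a+1}\int|g\xi|^{-a-2}\,d\xi,$$
because $g$ and $|\det g|\,g^{-1}$ have the same singular values. Average $\E_Re^{\<\beta,S_n\>}$ over the rotations of the columns $j,j+1$ of $R$, and apply this identity to the corresponding diagonal block of $T_n$. It follows that $\Psi$ is unchanged when $(\beta_j,\beta_{j+1})$ is replaced by $(\beta_{j+1}-1,\beta_j+1)$. For $\beta=se_1$ this means that the strictly convex function $t\mapsto\Psi(\beta-t(e_j-e_{j+1}))$ takes the same value at $0$ and at $\beta_j-\beta_{j+1}+1>0$. Its derivative at $0$ is therefore negative, that is, $v_j(s)>v_{j+1}(s)$.
\end{proof}

\begin{lem}\label{paths}
The limit defining $\Gamma$ exists. For $0<\eps<1$, $H\ge1$ and $u\le e^H$,
\begin{equation}\label{gammaup}
\E_x\big[e^{\<\beta,S_n\>};\zeta=n\big]\le C_{\beta,\eps}\exp\big(n\Gamma(\beta)+\eps n+C_\beta H\big).
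\end{equation}
If $\Psi^*(v)$ and $\Gamma^*(w)$ are finite, there is a nondecreasing function $\omega(n)=o(n)$ such that
\begin{align}
\label{free}\P_R\big[|S_k-kv|\le\omega(n)\text{ for }k\le n\big]&\ge e^{-n\Psi^*(v)-\omega(n)},\\
\label{pinned}\P_x\big[\zeta=n,\ |S_k-kw|+|\log U_k|\le\omega(n)\text{ for }k<n\big]&\ge e^{-n\Gamma^*(w)-\omega(n)}.
\end{align}
The first bound holds for all $R$ and $n$, the second for $x\in\X_1$ and $n\ge\ell_0$.
\end{lem}

\begin{proof}
Put
$$J(w)=-\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac1n\log\P_{x_0}\big[\zeta=n,\ |S_n-nw|<\eps n\big].$$
This function is lower semicontinuous, infinite outside a bounded set, and finite somewhere. Let $J(w)<\infty$ and $\eps>0$. Take a large $n$ for which the probability above is at least $e^{-n(J(w)+\eps)}$. Change the starting point by \eqref{harnack}, and use Lemma \ref{steer}(b) to replace the killing step by a return to $\X_1$. We obtain arbitrarily large $m$ such that, for all $x\in\X_1$,
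$$\P_x\big[\zeta>m,\ X_m\in\X_1,\ |S_m-mw|\le2\eps m\big]\ge2e^{-m(J(w)+2\eps)}.$$
By Lemma \ref{steer}(a), the probability that $0\le U_k\le\delta$ for some $1\le k\le m$ is at most $Cm\delta$. So for small $\delta$ we may also require $\min_{k\le m}U_k\ge\delta$, losing only the factor $2$.

Concatenate such blocks, and use between $\ell_0$ and $\ell_0+m$ further steps to kill the chain at time $n$, again keeping the reserve away from zero. For large $n$ this gives \eqref{pinned} with $J$ in place of $\Gamma^*$ and $3\eps n$ in place of $\omega(n)$. Since $\eps$ is arbitrary, we can take $\omega(n)=o(n)$.

It follows that the measures $\P_{x_0}[\zeta=n,\,S_n/n\in\cdot\,]$, which live on a fixed compact set, satisfy the large deviation principle with rate $J$. Concatenating blocks for two different vectors shows that $J$ is convex. By Varadhan's lemma $\Gamma$ exists and equals $J^*$, so $J=\Gamma^*$; see \cite[Section 4.5]{DZ}. Now \eqref{gammaup} follows from \eqref{harnack}. The same argument, with $U$ and $\zeta$ ignored, proves \eqref{free}.
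\end{proof}

It is convenient to use the variables $a=tv$ and $b=(1-t)w$. For $t\in[0,1]$ and $a,b\in\R^d$ let
\begin{equation}\label{Phi}
\Phi(t,a,b)=\sup_{\beta,\beta'}\big\{\<\beta,a\>-t\Psi(\beta)+\<\beta',b\>-(1-t)\Gamma(\beta')\big\}.
\end{equation}
This function is convex, has compact sublevel sets, and equals $t\Psi^*(v)+(1-t)\Gamma^*(w)$. For $q\in\{0,\frac12\}$ put
$$\A_q(\rho)=\big\{(t,a,b):\ \rho=a_1\ge a_2\ge\cdots\ge a_d,\ \ a_j+b_j\le\rho+qb_1\text{ for all }j\big\}.$$
The constraint with $j=1$ says that $b_1\le0$, so $\A_{1/2}(\rho)\subset\A_0(\rho)$. By definition $I_\circ(\rho)=\min_{\A_{1/2}(\rho)}\Phi$. The next proof also shows that
\begin{equation}\label{flatmin}
I_\flat(\rho)=\min_{\A_0(\rho)}\Phi,\qquad0\le\rho<\rho_\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{phases}]
\step1 We first bound $r$. The levels $u$ for which $\zeta=n$ lie in $[Z_{n-1},Z_n)$. Hence \eqref{pinned} with $w\in W$ gives, for $0<s\le1$,
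$$r^ne^{-o(n)}\le\int_1^2\P_{I,u}[\zeta=n]\,du\le\E\min\{1,|Z_n-Z_{n-1}|\}\le C\,\E\|\Pi_{n-1}\|^s.$$
So $r\le\lambda(\min\{1,\am\})<1$.

For the lower bound take $v=v(\am)$, so that $v_1=0$ and $\Psi^*(v)=-\Lambda(\am)$. Put $H=\omega(n)+\log^2n$. Move the reserve from $1$ into $[e^H,2e^H]$ in $O(H)$ steps, and restart the chain there. On the event \eqref{free} we have $|Z_k|\le Cne^{\omega(n)}\le e^H/2$. Thus the chain survives $n$ steps and ends with reserve at most $e^{3H}$. Kill it in $O(H)$ further steps. The whole path has length $n+o(n)$ and probability at least $\lambda(\am)^ne^{-o(n)}$. Hence $r\ge\lambda(\am)$.

\step2 Every $w\in W$ has nonpositive coordinates. Indeed, $S_n^j\le\log\|\Pi_n\|$ gives $\Gamma(se_j)\le\Lambda(s)$ for $s\ge0$, and therefore
$$-\log r=\Gamma^*(w)\ge\am w_j-\Lambda(\am)\ge\am w_j-\log r.$$

\step3 Let $a_1=\rho$. Taking $\beta=se_1$ with $s\ge\alpha_*$ and $\beta'=0$ in \eqref{Phi}, we get $\Phi\ge I_\flat(\rho)$. If $\rho=\Lambda'(s)$ with $s\ge\am$, then $(1,v(s),0)\in\A_{1/2}(\rho)$ by Lemma \ref{psi}, and there $\Phi=\Lambda^*(\rho)$. Thus $I_\flat\le I_\circ\le\Lambda^*$, and all claims for $\rho\ge\rho_*$ follow. Convexity of $I_\circ$ holds because $\Phi$ is convex and the constraints are linear.

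Let $\rho<\rho_*$. We have
$$t\Psi^*(v)\ge\alpha_*\rho-t\log r,\qquad(1-t)\Gamma^*(w)\ge-(1-t)\log r.$$
So $\Phi=I_\flat(\rho)$ exactly at the triples
$$t=\rho/\rho_*,\qquad a=tv(\alpha_*),\qquad b=(1-t)w,\quad w\in W.$$
By Step 2 they all lie in $\A_0(\rho)$, which proves \eqref{flatmin}. Such a triple lies in $\A_{1/2}(\rho)$ if and only if
$$(1-t)(w_j-w_1/2)\le t\big(v_1(\alpha_*)-v_j(\alpha_*)\big)\quad\text{for }j\ge2.$$
This holds for some $w\in W$ if and only if $t/(1-t)\ge\chi$, that is, $\rho\ge\rho_{**}$.

Finally, write $\rho=\Lambda'(s)$ with $\am\le s<\alpha_*$. For $t$ close to $1$ define $s_t$ by $\Lambda'(s_t)=\rho/t$, and take $w\in W$. By the strict inequalities in Lemma \ref{psi}, the triple $(t,tv(s_t),(1-t)w)$ lies in $\A_{1/2}(\rho)$. Its cost is $t\Lambda^*(\rho/t)-(1-t)\log r$, whose derivative at $t=1$ is $\log r-\Lambda(s)>0$. Hence $I_\circ(\rho)<\Lambda^*(\rho)$.
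\end{proof}

\section{Lower estimates in Theorem \ref{main}}

In view of \eqref{flatmin}, the lower estimates are contained in the following statement.

\begin{prop}\label{lower}
Let $q=\frac12$ and $D$ be arbitrary, or let $q=0$ and $D$ be flat. Under the assumptions of Theorem \ref{main},
$$\liminf_{n\to\infty}\frac1n\log\P[\tau_u=n]\ge-\min_{\A_q(\rho)}\Phi .$$
\end{prop}

We need three lemmas. The first produces paths which cross a hyperplane at a prescribed time and approach it inside a paraboloid, or inside a cylinder if $q=0$. The other two allow us to place such a path in $uD$ by means of a short initial segment.

\begin{lem}\label{inner}
Let $(t,a,b)\in\A_q(\rho)$ and $\Phi=\Phi(t,a,b)<\infty$. There are numbers $H_N\to\infty$, $u_N\to\infty$ and integers $n_N$, with
$$H_N=o(N),\qquad\log u_N=\rho N+o(N),\qquad n_N=N+o(N),$$
such that the event
$$\Omega=\Big\{\zeta=n_N;\ \ Z_k\ge-\frac uN\ \text{ and }\ |Y_{n_N}-Y_k|\le e^{H_N}u\Big(1-\frac{Z_k}u\Big)^q\text{ for }k<n_N\Big\}$$
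satisfies $\P_{R,u}[\Omega]\ge e^{-N\Phi-o(N)}$, uniformly in $R$ and $u\in[u_N,4u_N]$.
\end{lem}

\begin{proof}
Write $a=tv$ and $b=(1-t)w$ with $\Psi^*(v)$ and $\Gamma^*(w)$ finite. If $t=0$ take $v=v(\am)$, and if $t=1$ take $w\in W$. Put $K=\omega(N+\ell_0)+\log^2N$ and $u_N=e^{\rho N+2K}$. The path has three parts.

For the first $\lfloor tN\rfloor$ steps impose the event \eqref{free}. Since $v_1\ge0$, we have $S_k^1\le\rho N+K$, and so $|Z_k|\le CNe^{\rho N+K}\le u/N$. At the end the reserve lies in $[1,e^{4K}]$.

Next apply Lemma \ref{steer}(c) with $\ell=\lceil C_1K\rceil$, where $C_1$ is large. During these steps $Z_k$ increases and $U_k\ge1$. At the end the chain is in $\X_1$ and $u-Z_k\le ue^{-3K}$.

For the last $\lfloor(1-t)N\rfloor+\ell_0$ steps impose the event \eqref{pinned}. Since $w_1\le0$, the quantity $u-Z_k=U_ke^{S_k^1}$ never exceeds $e^{2K}$ times its value at the start of this part. So $Z_k\ge0$ here.

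The path is killed at a deterministic time $n_N=N+O(K)$ and has probability at least $e^{-N\Phi-O(K)}$. It remains to bound $|Y_{n_N}-Y_k|$. Let $\gamma$ be the piecewise linear path with $\gamma(0)=0$, $\gamma(t)=a$ and $\gamma(1)=a+b$, constant after time $1$. Let $\psi=\rho$ on $[0,t]$ and $\psi=\gamma_1$ afterwards. The function $\psi$ is nonincreasing, and by construction
$$S_k=N\gamma(k/N)+O(K),\qquad u-Z_k\ge e^{N\psi(k/N)-O(K)}\quad(k<n_N).$$
Now use \eqref{lpp}. If $k\le tN$, the ordering of the $a_j$ gives $\log\|\Pi_k\|\le\rho N+O(K)$. Let $k/N=t+\vartheta(1-t)$ with $0\le\vartheta\le1$. A nonincreasing sequence of indices which equals $i$ at time $tN$ collects at most $N(a_i+\vartheta\max_{j\le i}b_j)+O(K)$. For $j\le i$,
$$a_i+\vartheta b_j\le(1-\vartheta)a_j+\vartheta(a_j+b_j)\le\rho+q\vartheta b_1 .$$
Thus $\log\|\Pi_k\|\le(1-q)\rho N+qN\psi(k/N)+O(K)$ for all $k\le n_N$. Since $\psi$ is nonincreasing,
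$$|Y_{n_N}-Y_k|\le C\sum_{k\le l<n_N}\|\Pi_l\|\le e^{O(K)}u^{1-q}(u-Z_k)^q .$$
We take for $H_N$ a large multiple of $K$.
\end{proof}

Let $D$ be a convex body and let $dp$ be surface measure on $\partial D$. At almost every $p$ there is a unique outer normal $\nu(p)$ with $\<\nu(p),p\>=1$, and $|\nu(p)|\asymp1$.

\begin{lem}\label{BP}
Let $e$ be a unit vector and let $\pi$ be the orthogonal projection onto $e^\perp$. Almost every matrix $h$ has a unique representation
\begin{equation}\label{rep}
hz=\<\xi,z\>\,p+g\pi z,\qquad z\in\R^d,
\end{equation}
with $p\in\partial D$, $\<\xi,e\>>0$ and $g:e^\perp\to\nu(p)^\perp$ linear. Moreover $\xi=h^\T\nu(p)$,
$$|\det h|=\frac{\<\xi,e\>}{|\nu(p)|}\,|\det g|,\qquad dh=\frac{\<\xi,e\>^{d-1}}{|\nu(p)|^{d}}\,dg\,dp\,d\xi .$$
\end{lem}

\begin{proof}
Complete $e$ to an orthonormal basis $e,f_2,\dots,f_d$ and let $\xi_i$ be the coordinates of $\xi$. The component of $p$ orthogonal to $\nu(p)^\perp$ has length $|\nu(p)|^{-1}$. The first column of $h$ is $he=\xi_1p$, with volume element $\xi_1^{d-1}|\nu(p)|^{-1}d\xi_1\,dp$. Given $p$, the $i$th column is $\xi_ip+gf_i$, with volume element $|\nu(p)|^{-1}d\xi_i\,d(gf_i)$. All the claims follow.
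\end{proof}

\begin{lem}\label{group}
For $\eps>0$ there are $c,C$ such that the following holds for $\ell\ge C$. The law of $(\Pi_\ell,\Pi_\ell^{-1}Y_\ell)$, restricted to the event that $|Y_k|\le\eps\max\{1,\|\Pi_\ell\|\}$ for all $k\le\ell$, has Lebesgue density at least $e^{-C\ell}$ on
$$\big\{(h,z):\ \det h>0,\ \ \|h\|,\|h^{-1}\|\le e^{c\ell},\ \ |z|\le c\big\}.$$
\end{lem}

\begin{proof}
The pair $(\Pi_k,\Pi_k^{-1}Y_k)$ is a Markov chain which moves from $(h,z)$ to $(hA,A^{-1}(z+B))$. Let $c_0$ be small and $|z|\le c_0$. By \eqref{H2}, the transition density is at least $c|\det h'|^{-d}$ at every $(h',z')$ with $\|h^{-1}h'-I\|\le c_0$ and $|z'|\le c_0$. The weight $|\det h'|^{-d}dh'$ is Haar measure. Write the target as $h=Oe^{M}$, with $O\in SO(d)$ and $M$ symmetric. Join $I$ to $O$ within $SO(d)$, and then $O$ to $h$ along $Oe^{sM}$, by $\ell$ small hops in all. Require $\Pi_k$ to follow these points, and keep $|\Pi_k^{-1}Y_k|\le c_0$. Each step costs a constant factor, and $|Y_k|\le2c_0\max\{1,\|h\|\}$.
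\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
\step1 If $D$ is a half-space, we replace it by its intersection with the ball of radius $2$. The paths constructed below leave this body through its flat side, so they leave the half-space at the same time. Thus we may assume that $D$ is a body.

We claim that there are $c>0$ and a set $G\subset\partial D$ of positive measure such that
\begin{equation}\label{good}
(1-\delta)p+z\in D\qquad\text{if }p\in G,\ \ 0\le\delta\le1+c,\ \ z\perp\nu(p),\ \ |z|\le c\delta^q .
\end{equation}
For $1\le\delta\le1+c$ this is clear, because $0$ is interior to $D$. For $q=0$ let $G$ be a small disc inside the flat part of $\partial D$, and write $(1-\delta)p+z=(1-\delta)(p+z)+\delta z$.

For $q=\frac12$ recall that almost every boundary point of a convex body lies on a ball contained in the body \cite{McM}. So there are $c_0>0$ and a set $G$ of positive measure such that, for $p\in G$, the ball with radius $c_0$ and centre $p-c_0\nu(p)/|\nu(p)|$ lies in $D$. This ball contains $(1-\delta)p+z$ as soon as $|z-\delta p|^2\le2c_0\delta/|\nu(p)|$. That holds for $\delta\le\delta_0$, if $\delta_0$ and $c$ are small. For $\delta_0\le\delta\le1$ write $(1-\delta)p+z=(1-\delta)p+\delta(z/\delta)$, and note that $z/\delta\in D$ if $c$ is small.

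\step2 Fix a small $\eta>0$ and put $N=\lfloor(1-\eta)n\rfloor$. Apply Lemma \ref{inner} to a minimizer of $\Phi$ on $\A_q(\rho/(1-\eta))$. Then $\log(u/u_N)=o(n)$ and $\ell:=n-n_N=\eta n+o(n)$. Let $Y'_k$ be the perpetuity built from the pairs with indices greater than $\ell$, and put
$$h=\Pi_\ell,\qquad z_0=\Pi_\ell^{-1}Y_\ell,\qquad z_k=z_0+Y'_k,\qquad z=z_{n_N}.$$
Then $Y_{\ell+k}=hz_k$, and $(h,z_0)$ is independent of $Y'$.

Fix $z_0$ with $|z_0|\le1$, and a vector $\xi$ in the shell
$$\mathcal S=\big\{u/(3u_N)\le|\xi|\le u/(2u_N)\big\}.$$
Let $\Omega_\xi$ be the event of Lemma \ref{inner} for $Y'$, in the direction $\theta_0=\xi/|\xi|$ and at the level $u/|\xi|-\<\theta_0,z_0\>\in[u_N,4u_N]$. Put $\delta_k=1-\<\xi,z_k\>/u$. On $\Omega_\xi$ we have $\<\xi,z\>>u$ and $|z|\le Ce^{H_N}u_N$, and for $k<n_N$
$$0\le\delta_k\le1+o(1),\qquad|z-z_k|\le Ce^{H_N}u_N\,\delta_k^q .$$

\step3 Suppose that $\Omega_\xi$ occurs. Put $e=z/|z|$ and $\varkappa=e^{-2H_N}u/u_N$. Consider the matrices $h$ given by \eqref{rep} with
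$$p\in G,\qquad\|g\|\le\varkappa,\qquad|\det g|\ge(\varkappa/2)^{d-1},\qquad\det h>0 .$$
Since $\pi z=0$, we have $hz=\<\xi,z\>p\notin uD$. For $k<n_N$,
$$hz_k/u=(1-\delta_k)p+g\pi(z_k-z)/u,\qquad|g\pi(z_k-z)|/u\le Ce^{-H_N}\delta_k^q .$$
So $hz_k\in uD$ by \eqref{good}, for large $n$.

The logarithms of $\varkappa$, $|\xi|$ and $\<\xi,e\>$ are all $o(n)$, uniformly. Hence $\|h\|,\|h^{-1}\|\le e^{o(n)}$. Also $\|h\|\le Cu/u_N\le u$. Therefore Lemma \ref{group} applies to these $h$. For small $\eps$ its event guarantees that $Y_k\in uD$ for $k\le\ell$.

\step4 For fixed $z_0$ and $Y'$, compute the Lebesgue measure of the matrices found in Step 3 by Lemma \ref{BP}. The admissible maps $g$ have measure at least $c\varkappa^{(d-1)^2}$. By Fubini's theorem and Lemma \ref{group},
$$\P[\tau_u=n]\ge e^{-C\ell-o(n)}\int_{|z_0|\le c}\int_{\mathcal S}\P[\Omega_\xi]\,d\xi\,dz_0\ge e^{-C\eta n-N\Phi-o(n)},$$
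with $C$ independent of $\eta$. The function $\rho\mapsto\min_{\A_q(\rho)}\Phi$ is convex and finite on $[0,\rho_\infty)$, hence continuous on $(0,\rho_\infty)$. For $\rho=0$ we have $\rho/(1-\eta)=\rho$. In both cases we conclude by letting $\eta\to0$.
\end{proof}

\section{Upper estimates in Theorem \ref{main}}

The next proposition completes the proof of Theorem \ref{main}.

\begin{prop}\label{upper}
Under the assumptions of Theorem \ref{main}, $\limsup_n n^{-1}\log\P[\tau_u=n]$ is at most $-I_\flat(\rho)$ for every $D$, and at most $-I_\circ(\rho)$ if $D$ is round.
\end{prop}

We first reduce the problem to half-spaces. Let $\mathcal U=\{h:\|h\|,\|h^{-1}\|\le2\}$, and let $\mu'$ be the uniform law on the compact set of pairs $(hA,hB)$ with $h\in\mathcal U$ and $(A,B)\in\operatorname{supp}\mu$. Under $\P'$ the first pair has law $\mu'$ and the others have law $\mu$. Multiplying $(A_1,B_1)$ by $h$ multiplies all $Y_k$ and $\Pi_k$, $k\ge1$, by $h$. So by \eqref{H1}, for every $h\in\mathcal U$,
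\begin{equation}\label{dom}
\P\big[(Y_k,\Pi_k)_{k\ge1}\in\cdot\,\big]\le C\,\P'\big[(hY_k,h\Pi_k)_{k\ge1}\in\cdot\,\big].
\end{equation}

\begin{lem}\label{reduce}
For $u\ge1$, $1\le m\le n$ and $y\ge0$,
$$\P[\tau_u=n,\ \|\Pi_m\|>y]\le C\sup_{R,\ u/C\le u'\le Cu}\P'_{R,u'}[\zeta=n,\ \|\Pi_m\|>y/2].$$
If $D$ is round, we may add on the right the conditions
\begin{equation}\label{fit}
|\Pi_kB_{k+1}|\le CQ_k\quad(k\le n-2),\qquad\text{where }\ Q_k^2=\min\big\{u^2,\ u(1+U_k)e^{S_k^1}\big\}.
\end{equation}
\end{lem}

\begin{proof}
For a half-space take $h=I$ in \eqref{dom}. For a body, integrate \eqref{dom} over $h\in\mathcal U$. Fix the path and apply Lemma \ref{BP} with $e=Y_n/|Y_n|$. On $\mathcal U$ we have $|\xi|\asymp1$ and $\|g\|\le C$. Suppose that $hY_k\in uD$ for $k<n$ and $hY_n\notin uD$. Then
$$\<\xi,Y_k\>=\<\nu(p),hY_k\>\le u\quad(k<n),\qquad\<\xi,Y_n\>>u.$$
This says that $\zeta=n$ for the direction $\xi/|\xi|$ and the level $u'=u/|\xi|$. Integrating out $g$ and $p$ gives the first claim.

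If $D$ is round, \eqref{round} gives for $k<n$
$$|hY_k-up|^2\le Cu\,(u-\<\xi,Y_k\>)\le Cu\,U_ke^{S_k^1}.$$
Apply this to $k$ and $k+1$, and use $U_{k+1}e^{S_{k+1}^1}\le(U_k+C)e^{S_k^1}$. Since also $|Y_k|\le Cu$ for $k<n$, we obtain \eqref{fit}. These conditions do not involve $p$ or $g$.
\end{proof}

We now split the path at the time $\sigma=\min\{k:U_k\le e^{\sqrt n}\}$.

\begin{lem}\label{split}
For large $n$, on $\{\zeta=n\}$ we have $\sigma<n$ and $S_\sigma^1=\log^+u+O(\sqrt n)$. For $\beta,\beta'\in\R^d$, uniformly in $x\in\X$,
\begin{equation}\label{mom}
\E_x\Big[e^{\<\beta,S_\sigma\>-\sigma\Psi(\beta)+\<\beta',S_n-S_\sigma\>-(n-\sigma)\Gamma(\beta')};\ \zeta=n\Big]\le e^{o(n)}.
\end{equation}
In particular, for $s\ge\alpha_*$,
\begin{equation}\label{halfup}
\P_{R,u}[\zeta=n]\le e^{o(n)}\lambda(s)^n\max\{1,u\}^{-s}.
\end{equation}
The same holds under $\P'$.
\end{lem}

\begin{proof}
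We have $\sigma<n$ because $U_{n-1}\le C$. If $u\le e^{\sqrt n}$, then $\sigma=0$. Otherwise \eqref{rec} gives $u-Z_\sigma=u(1+o(1))$ and $ce^{\sqrt n}\le U_\sigma\le e^{\sqrt n}$, which proves the formula for $S^1_\sigma$. On $\{\sigma=k\}$ apply the Markov property at time $k$, then \eqref{gammaup} with $H=\sqrt n$, and then Lemma \ref{psi}. Summing over $k$ gives \eqref{mom}. The choice $\beta=se_1$, $\beta'=0$ gives \eqref{halfup}. Under $\P'$ the first step is bounded, so conditioning on it changes only the constants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
The first claim follows from Lemma \ref{reduce} and \eqref{halfup}. Let $D$ be round. We have to bound the $\P'_{R,u'}$-probability of the event $E$ on which $\zeta=n$ and \eqref{fit} holds.

\step1 Call an index $k\le n-2$ exceptional if $\|\Pi_k\|>e^{n^{3/4}}Q_k$. This is decided by the first $k$ pairs. The vector $B_{k+1}$ has a bounded density with compact support. So, given the past, the inequality \eqref{fit} at an exceptional index has probability at most $Ce^{-n^{3/4}}$. By successive conditioning, the part of $E$ with at least $\sqrt n$ exceptional indices has probability at most $(Ce^{-n^{3/4}})^{\sqrt n}$. This is negligible.

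On the rest of $E$, every $k\le n$ is within $\sqrt n+2$ of an index which is not exceptional. For such an index $k$ near $n$ we have $U_k\le e^{O(\sqrt n)}$. Since the steps are bounded, we obtain
$$\log\|\Pi_\sigma\|\le\log u+o(n),\qquad2\log\|\Pi_n\|\le\log u+S_n^1+o(n).$$
Recall that $S_k^j\le\log\|\Pi_k\|$ and $S_\sigma^1=\rho n+o(n)$. Therefore, for all $j$,
\begin{equation}\label{nec}
S_\sigma^j\le\rho n+o(n),\qquad S_n^j\le\rho n+\tfrac12(S_n^1-S_\sigma^1)+o(n).
\end{equation}

\step2 The event $E$, the exceptional indices and $\sigma$ depend on $R$ only through its first column. We may therefore choose the other columns uniformly at random, independently of everything else. Let $s_1\ge\cdots\ge s_{d-1}$ be the singular values of the lower right $(d-1)\times(d-1)$ block of $T_\sigma$. They do not depend on this choice. The number $\exp(S_\sigma^2+\cdots+S_\sigma^{j+1})$ is the volume of the image, under a fixed matrix with these singular values, of a uniformly rotated unit $j$-cube. It lies between $|\Delta_j|s_1\cdots s_j$ and $s_1\cdots s_j$, where $\Delta_j$ is a minor of a Haar distributed rotation. These minors are almost surely nonzero. Hence, given the path, with probability at least $\frac12$ we have $S_\sigma^{j+1}=\log s_j+O(1)$ for all $j\ge1$. At the cost of a factor $2$ we may thus assume that
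\begin{equation}\label{sorted}
S_\sigma^j\ge S_\sigma^{j+1}-C,\qquad2\le j<d.
\end{equation}

\step3 The triple $\Theta_n=n^{-1}(\sigma,S_\sigma,S_n-S_\sigma)$ stays in a fixed compact set $\mathcal K$. By \eqref{nec} and \eqref{sorted}, for large $n$ it lies in any prescribed neighbourhood of $\mathcal K\cap\A_{1/2}(\rho)$. Fix $\eps>0$. Each point of this intersection has a neighbourhood on which one of the affine functions in \eqref{Phi} exceeds $I_\circ(\rho)-\eps$. By \eqref{mom} and Chebyshev's inequality, the probability that $\zeta=n$ and $\Theta_n$ lies in this neighbourhood is at most $e^{-n(I_\circ(\rho)-\eps)+o(n)}$. Finitely many neighbourhoods suffice, and the proposition follows.
\end{proof}

\section{Asymptotics}

In this section we prove Theorem \ref{sharp}. We fix $\alpha>\alpha_*$, assume that $(\log u-n\rho)/\sqrt n\to z$, and write
$$\pp=\frac{\lambda(\alpha)^nu^{-\alpha}}{\sqrt n},\qquad\mathfrak g=e^{-z^2/(2\Lambda''(\alpha))}.$$

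Let $\varphi$ be the positive eigenfunction of $P_{\alpha e_1}$. Let $\Q_R$ have density $\lambda(\alpha)^{-k}e^{\alpha S_k^1}\varphi(R_k)/\varphi(R)$ with respect to $\P_R$ on the first $k$ steps. Under $\Q_R$ the pair $(R_k,S_k^1)$ is a Markov additive process with bounded increments, drift $\rho$ and asymptotic variance $\Lambda''(\alpha)$. Its transition operator has a spectral gap on bounded Borel functions; let $\varpi$ be the stationary law. By \eqref{H2}, the density of $(R_1,S_1^1)$ is bounded below near $(R,0)$. So the operator $\phi\mapsto\Q_R[e^{itS_1^1}\phi(R_1)]$ has norm at most $1-c\min\{t^2,1\}$, and in particular $\Lambda''(\alpha)>0$. Under these conditions the local limit theorem holds \cite{GH,HH}: for bounded Borel $\phi$ and $\psi\in C_c(\R)$, uniformly in $R$ and $y\in\R$,
\begin{equation}\label{llt}
\sqrt{2\pi\Lambda''(\alpha)k}\ \Q_R\big[\phi(R_k)\psi(S_k^1-k\rho-y)\big]=e^{-y^2/(2\Lambda''(\alpha)k)}\,\varpi(\phi)\int\psi+o(1).
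\end{equation}

\begin{lem}\label{matrixllt}
For $k\ge0$ and $y>0$, under $\P$ or $\P'$,
\begin{equation}\label{tail}
\P[\|\Pi_k\|>y]\le C\lambda(\alpha)^ky^{-\alpha}/\sqrt{k+1}.
\end{equation}
Moreover, $\pp^{-1}\P[\Pi_n/u\in\cdot\,]$ converges vaguely, on the space of nonzero matrices, to $\mathfrak g\,\mathfrak m$. The measure $\mathfrak m$ does not depend on $z$, is homogeneous of degree $-\alpha$, and charges $\{g:g^\T\theta\ne0\}$ for every unit vector $\theta$.
\end{lem}

\begin{proof}
By \eqref{llt}, $S_k^1$ falls in any unit interval with $\Q_R$-probability at most $C/\sqrt{k+1}$. Undoing the change of measure and using $\|\Pi_k\|\le\sum_i|\Pi_k^\T e_i|$, we get \eqref{tail}.

Let $\phi$ be continuous with compact support in the nonzero matrices. By a partition of unity we may assume that $|g^\T Re_1|\ge c$ on its support, for some $R$. Put $\xi_n=S_n^1-\log u$ and $\tilde T_k=e^{-S_k^1}T_k$. If $\psi\in C_c(\R)$ equals $1$ on a long enough interval, then
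$$\pp^{-1}\E\phi(\Pi_n/u)=\sqrt n\,\varphi(R)\,\Q_R\Big[\phi\big(e^{\xi_n}R\tilde T_n^\T R_n^\T\big)\,\frac{\psi(\xi_n)e^{-\alpha\xi_n}}{\varphi(R_n)}\Big].$$
Replace $\tilde T_n$ by $\tilde T_m$ with $m$ fixed. Conditioning on the first $m$ steps and applying \eqref{llt}, we see that the right side then converges to $\mathfrak g$ times a constant independent of $z$. It remains to show that the error is small for large $m$.

Let $F_k=\{\max_{l\le k}|S_l-lv(\alpha)|>\eps k\}$. Since $\Psi$ is differentiable, Chebyshev's inequality gives $\Q_R[F_k]\le Ce^{-ck}$. Take $\eps$ small, and apply \eqref{lpp} to the lower right block of $T_k$. As $v_1(\alpha)>v_j(\alpha)$ for $j\ge2$, the rows $2,\dots,d$ of $\tilde T_k$ are $O(e^{-ck})$ outside $F_k$. The first row of $\tilde T_{k+1}$ differs from that of $\tilde T_k$ by a bounded combination of these rows. Hence $\|\tilde T_n-\tilde T_m\|\le Ce^{-cm}$ outside $F=\bigcup_{m\le k\le n}F_k$. Applying \eqref{llt} after time $k$ when $k\le n/2$, we get
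$$\sqrt n\,\Q_R[F,\ \psi(\xi_n)\ne0]\le Ce^{-cm}+C\sqrt n\,e^{-cn}.$$
Since $\phi$ is uniformly continuous, the convergence follows.

Replacing $u$ by a constant multiple shows that $\mathfrak m$ is homogeneous. By \eqref{llt}, $\P[1\le|\Pi_n^\T\theta|/u\le2]\ge c\pp$. Together with \eqref{tail} this gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $r<\lambda(\alpha)$, we can choose $r'>r$ and $\vartheta\in(e^{-\rho},1)$ such that $\varkappa=r'\vartheta^{-\alpha}/\lambda(\alpha)<1$. Let $M$ be the largest $m\le n$ with $\|\Pi_{n-m}\|>u\vartheta^m$, and put $M=-1$ if there is none. For large $n$ we have $M<n$. By \eqref{tail} and the inequality $n\le(m+1)(n-m+1)$, for every constant $c$
\begin{equation}\label{sum}
\sum_{L\le m<n}\P[\|\Pi_{n-m}\|>cu\vartheta^m]\,(r')^m\le C\varkappa^{L/2}\,\pp ,
\end{equation}
and the same holds under $\P'$.

\step1 By \eqref{halfup} with $s=\alpha_*$, we have $\sup_x\P_x[\zeta=m]\le C(r')^m$. Apply Lemma \ref{reduce} to the event $\{\tau_u=n,\ \|\Pi_{n-m}\|>u\vartheta^m\}$, use the Markov property at time $n-m$, and sum by \eqref{sum}. We get, for $L\ge1$,
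\begin{equation}\label{delay}
\P[\tau_u=n,\ M\ge L]\le C\varkappa^{L/2}\,\pp .
\end{equation}
We also need that, for fixed $L\ge0$ and $c>0$, and for $L'>L$,
\begin{equation}\label{delay2}
\P[\|\Pi_{n-L}\|\ge cu,\ M>L']\le C_L\varkappa^{L'/2}\,\pp .
\end{equation}
The event $\{M=m\}$ depends on the first $n-m$ pairs, and on it $\|\Pi_{n-m}\|\le C\|\Pi_{n-m-1}\|\le Cu$. So the event in \eqref{delay2} requires $\|A_{n-m+1}\cdots A_{n-L}\|\ge c/C$. By Chebyshev's inequality this has probability at most $C_L\lambda(\am)^m\le C_Lr^m$. Now \eqref{delay2} follows from \eqref{sum}.

\step2 If $M<L$, then $|Y_j|\le Cu\vartheta^L$ for $j\le n-L$. Fix $L$ so large that a ball of radius $3C\vartheta^L$ around $0$ lies in $D$. For $L'>L$ let $E_{L,L'}$ be the event that
\begin{gather*}
\|\Pi_{n-m}\|\le u\vartheta^m\quad(L\le m\le L'),\\
Y_j-Y_{n-L'}\in uD\quad(n-L<j<n),\qquad Y_n-Y_{n-L'}\notin uD .
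\end{gather*}
On $E_{L,L'}$, and also on $\{\tau_u=n,M<L\}$, we have $|Y_n-Y_{n-L}|\ge cu$, and hence $\|\Pi_{n-L}\|\ge c_Lu$. If $M\le L'$, then $|Y_{n-L'}|\le Cu\vartheta^{L'}$. So on the symmetric difference of these two events, either $M>L'$, or
$$\big|\,\|Y_j\|_D-u\,\big|\le Cu\vartheta^{L'}\quad\text{for some }n-L<j\le n,$$
where $\|\cdot\|_D$ is the gauge of $D$. The first case is covered by \eqref{delay2}. For the second, use \eqref{dom} with $h=tI$ and integrate over $t\in[1,2]$. For a fixed path the relevant values of $t$ have measure at most $CL\vartheta^{L'}$, and we still have $\|\Pi_{n-L}\|\ge c_Lu/2$. By \eqref{tail} the second case has probability at most $C_L\vartheta^{L'}\pp$. Together with \eqref{delay},
\begin{equation}\label{approx}
\pp^{-1}\big|\P[\tau_u=n]-\P[E_{L,L'}]\big|\le C\varkappa^{L/2}+C_L\big(\varkappa^{L'/2}+\vartheta^{L'}\big).
\end{equation}

\step3 Given the last $L'$ pairs, $E_{L,L'}$ is a condition on $g=\Pi_{n-L'}/u$. It confines $g$ to a fixed compact set of nonzero matrices. It consists of finitely many inequalities $\phi(g)\le1$ or $\phi(g)>1$, where $\phi$ is continuous and positively homogeneous of degree one. The sets $\{\phi=1\}$ are $\mathfrak m$-null by homogeneity. By Lemma \ref{matrixllt} and dominated convergence, $\pp^{-1}\P[E_{L,L'}]\to c_{L,L'}\mathfrak g$, with $c_{L,L'}$ independent of $z$. Let $L'\to\infty$ and then $L\to\infty$ in \eqref{approx}. We obtain $\pp^{-1}\P[\tau_u=n]\to c_D(\alpha)\mathfrak g$ for some $c_D(\alpha)\ge0$.

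\step4 It remains to show that $c_D(\alpha)>0$. Choose a unit vector $\theta$ such that $\<\theta,\cdot\>$ is bounded above on $D$. By Lemma \ref{matrixllt} there are $c_0,c_1>0$ such that, for each fixed $\delta>0$ and large $n$,
$$\P\big[\|\Pi_n\|\le\delta u,\ |\Pi_n^\T\theta|\ge c_0\delta u\big]\ge2c_1\delta^{-\alpha}\pp .$$
Apply \eqref{delay2} with $L=0$ and with $\delta u$ in place of $u$. For a large $L'$, independent of $\delta$, we may require $M\le L'$ as well and keep probability $c_1\delta^{-\alpha}\pp$. Then $|Y_j|\le C\delta u$ for all $j\le n$, with $C$ independent of $\delta$. Fix $\delta$ so small that these points lie in $uD$.

Now let the next $K$ matrices be very close to $I$, and the next $K$ vectors close to a small fixed positive multiple of $\Pi_n^\T\theta/|\Pi_n^\T\theta|$. By \eqref{H2} this has probability bounded below, and each step increases $\<\theta,Y_j\>$ by at least $c\delta u$. So for a large fixed $K$ we have $\P[n<\tau_u\le n+K]\ge c\pp$. By Step 3 this is impossible if $c_D(\alpha)=0$.
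\end{proof}

\section{Proof of Theorem \ref{example}}

Let $p_1,\dots,p_d$ be unit vectors forming a regular simplex centred at the origin of $\R^{d-1}$. Let $O$ be the orthogonal map with $Op_j=p_{j+1}$, the indices being taken modulo $d$. For $d=2$ this is $O=-1$. Put
$$A_0=\begin{pmatrix}1/8&0\\0&O/2\end{pmatrix},\qquad P=(1,p_1),\qquad B_0=P-A_0P .$$
If all pairs equal $(A_0,B_0)$, then $Y_j=P-A_0^jP$. We take
$$\mu=(1-\eps)\mu_\delta+\eps\mu_1,\qquad0<\eps<\tfrac14 .$$
Here $\mu_\delta$ is uniform on the $\delta$-neighbourhood of $(A_0,B_0)$, and $\mu_1$ is uniform on $\{\|A-I\|\le\frac12,\ |B|\le1\}$. We call the two kinds of steps \emph{common} and \emph{rare}. For small $\delta$, common steps satisfy $\|A\|\le\frac23$ and $|B|\le2$. We will fix $\delta$ and then let $\eps\to0$. Constants in this section do not depend on $\eps$.

Hypotheses \eqref{H1} and \eqref{H2} are clear. Moreover,
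\begin{equation}\label{lmin}
\lambda(\am)\le\inf_{s\ge0}\big\{(2/3)^s+\eps(3/2)^s\big\}=2\sqrt\eps<1,
\end{equation}
which gives \eqref{H3} by Jensen's inequality.

\step1 We show that $r\ge c$. The pair $(A_0,B_0)$ fixes the state $(\theta,U)=(e_1,1)$. Let $(\theta,U)$ lie in a small neighbourhood $V$ of this state, and let $k$ be a rotation close to $I$ with $ke_1=\theta$. By \eqref{rec}, the pair $(kA_0,\,kB_0+(U-1)\theta)$ sends $(\theta,U)$ to $(e_1,1)$. If $V$ is small enough, this pair is within $\delta/2$ of $(A_0,B_0)$. All pairs in a ball of fixed radius around it then send $(\theta,U)$ into $V$. So the chain stays in $V$ with probability at least $c$ per step. It can be killed afterwards in a bounded number of steps. Hence $r\ge c$, that is, $I_\flat(0)\le C$. By \eqref{lmin}, $\rho_*>0$ for small $\eps$.

\step2 Let $N$ be the number of rare steps among the first $n$, and let $\Xi(w)=\sum_{j\ge2}(w_j-w_1/2)$. We claim that, for a suitable $\delta$,
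\begin{equation}\label{Xi}
\Xi(S_n)\ge n/4-C(N+1)\qquad\text{on }\{\zeta=n\},\ \text{ under }\P_{x_0}.
\end{equation}
Note that $\Xi(S_n)=\log|\det\Pi_n|-\frac{d+1}2S_n^1$. Write $\theta'_k$ for the last $d-1$ coordinates of $\theta_k$. If $\theta_k'=0$, the matrix $A_0$ increases $\Xi$ by $\frac{d-1}2\log2>\frac14$. So there is $\eta>0$ such that, for small $\delta$, every common step from a state with $|\theta_k'|<\eta$ increases $\Xi$ by at least $\frac14$. All increments are bounded. It therefore suffices to show that at most $C(N+1)$ times $k<n$ have $|\theta_k'|\ge\eta$.

First, at most $5N$ times $k<n$ have $U_k\ge12$. Indeed, from such a state a common step multiplies the reserve by at least $\frac54$, and a rare step by at least $\frac12$. On $\{\zeta=n\}$ every excursion into $[12,\infty)$ comes to an end. Since $(5/4)^4>2$, it contains at most four common steps for each rare one.

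Second, there are $J$ and $\delta$ with the following property: if $|\theta_k'|\ge\eta$, the next $J$ steps are common, and $\zeta>k+J$, then $U_{k+J}\ge12$. To see this take $k=0$, and suppose first that all steps equal $(A_0,B_0)$. Then
$$Z_j-Z_J\ge-2^{-j}\<\theta_0',p_{j+1}\>-8^{-j}-2\cdot2^{-J}.$$
Among any $d$ consecutive indices $j$ there is one with $\<\theta'_0,p_{j+1}\>\le-c\eta$. Hence there are $j_0$ and $c_2>0$ such that $\max_{j\le j_0}(Z_j-Z_J)\ge2c_2$ for all large $J$. Fix such a $J$ with $c_2(3/2)^J\ge12$. Then fix $\delta$ so small that the maximum is at least $c_2$ for arbitrary common steps. Since $u\ge Z_j$ and $\|\Pi_J\|\le(2/3)^J$, we get $U_J\ge12$.

Thus, if $|\theta_k'|\ge\eta$, then either one of the next $J$ steps is rare, or $k+J\ge n$, or $U_{k+J}\ge12$. There are at most $JN+J+5N$ such times, and \eqref{Xi} follows.

\step3 Suppose that $\Xi(w)\le\frac18$ and $\Gamma^*(w)<\infty$. By \eqref{Xi}, on the event in \eqref{pinned} we have $N\ge cn$ for large $n$. This has probability at most $2^n\eps^{cn}$. Hence
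$$\Gamma^*(w)\ge c\log(1/\eps)-\log2 .$$
Now let $(t,a,b)\in\A_{1/2}(0)$ and $\Phi(t,a,b)<\infty$. Both terms of $\Phi$ are nonnegative. The constraints give $\Xi(b)\le-\sum_{j\ge2}a_j\le Ct$. So there is $t_0\in(0,1)$ such that $\Xi(b/(1-t))\le\frac18$ whenever $t\le t_0$. In that case
$$\Phi\ge(1-t_0)\big(c\log(1/\eps)-\log2\big).$$
If $t>t_0$, then $a_1=0$ and \eqref{lmin} give
$$\Phi\ge-t\Lambda(\am)\ge t_0\log\big(1/(2\sqrt\eps)\big).$$
Therefore $I_\circ(0)\to\infty$ as $\eps\to0$, while $I_\flat(0)\le C$ by Step 1. For small $\eps$ we thus have $I_\circ(0)>KI_\flat(0)$, and Theorem \ref{phases} gives $0<\rho_{**}<\rho_*$. \qed

\begin{thebibliography}{BCDZ}

\bibitem[AM]{AM} G.~Alsmeyer and S.~Mentemeier. Tail behaviour of stationary solutions of random difference equations: the case of regular matrices. \emph{J. Difference Equ. Appl.} 18 (2012), 1305--1332.

\bibitem[BK]{BK} A.~A.~Borovkov and D.~A.~Korshunov. Large-deviation probabilities for one-dimensional Markov chains. Part 2: Prestationary distributions in the exponential case. \emph{Theory Probab. Appl.} 45 (2001), 379--405.

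\bibitem[BCDZ]{BCDZ} D.~Buraczewski, J.~F.~Collamore, E.~Damek and J.~Zienkiewicz. Large deviation estimates for exceedance times of perpetuity sequences and their dual processes. \emph{Ann. Probab.} 44 (2016), 3688--3739.

\bibitem[BDM]{BDM} D.~Buraczewski, E.~Damek and T.~Mikosch. \emph{Stochastic Models with Power-Law Tails. The Equation $X=AX+B$}. Springer, 2016.

\bibitem[BDZ]{BDZ} D.~Buraczewski, E.~Damek and J.~Zienkiewicz. Pointwise estimates for first passage times of perpetuity sequences. \emph{Stochastic Process. Appl.} 128 (2018); arXiv:1512.03449.

\bibitem[BM]{BM} D.~Buraczewski and M.~Ma\'slanka. Precise large deviations of the first passage time. arXiv:1608.02175.

\bibitem[DZ]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem[Go]{Go} C.~M.~Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

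\bibitem[GH]{GH} Y.~Guivarc'h and J.~Hardy. Th\'eor\`emes limites pour une classe de cha\^{\i}nes de Markov et applications aux diff\'eomorphismes d'Anosov. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 24 (1988), 73--98.

\bibitem[GL]{GL} Y.~Guivarc'h and \'E.~Le Page. Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 503--574.

\bibitem[HH]{HH} H.~Hennion and L.~Herv\'e. \emph{Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness}. Lecture Notes in Math. 1766, Springer, 2001.

\bibitem[Ke]{Kesten} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.

\bibitem[La]{Lalley} S.~P.~Lalley. Limit theorems for first-passage times in linear and non-linear renewal theory. \emph{Adv. in Appl. Probab.} 16 (1984), 766--803.

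\bibitem[Mc]{McM} P.~McMullen. On the inner parallel body of a convex body. \emph{Israel J. Math.} 19 (1974), 217--219.

\bibitem[MX]{MX} S.~Mentemeier and H.~Xiao. Limit theorems for first passage times of multivariate perpetuity sequences. arXiv:2307.04985.

\bibitem[NN]{NN} P.~Ney and E.~Nummelin. Markov additive processes II. Large deviations. \emph{Ann. Probab.} 15 (1987), 593--609.

\bibitem[Se]{Sert} C.~Sert. Large deviation principle for random matrix products. \emph{Ann. Probab.} 47 (2019), 1335--1377.

\end{thebibliography}

\end{document}
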